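\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\fp}{\mathfrak p}
\newcommand{\md}{\mathrm{mod}}\newcommand{\rd}{\mathrm{rd}}\newcommand{\St}{\mathrm{St}}
\newcommand{\wt}{\widetilde}\newcommand{\RHom}{R\mathcal Hom}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\MS}{SS}
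\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nearby cycles without resolution of turning points]{Moderate and rapid-decay nearby cycles without resolution of turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of C.~Sabbah's theorem that the moderate and rapid-decay nearby cycles of a holonomic $\cD$-module are $\RR$-constructible and satisfy the support condition. It uses neither good formal structures nor asymptotic expansions. A Neumann series bounds the dimension of the micro-support, and the involutivity theorem turns this bound into constructibility.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f$ be a nonzero holomorphic function on a connected complex manifold $X$ of dimension $n$. Put $X_0=f^{-1}(0)$ and $X^*=X\smallsetminus X_0$. Closing up the graph of $\arg f$ in $X\times S^1$ gives the real blow-up space $\wt X(f)$, with boundary $X_0\times S^1$ and interior $\wt\jmath:X^*\hookrightarrow\wt X(f)$. Sabbah \cite{Sab26} attaches to a holonomic $\cD_X$-module $\cM$ several complexes on this boundary, which record the growth of horizontal sections as $f\to0$. We prove his main theorem about them without any structure theory of irregular connections.

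\subsubsection*{Nearby cycles with growth conditions}
Set $\cA_f^*=\wt\jmath_*\cO_{X^*}$. Let $\cA_f^\md$, resp.\ $\cA_f^\rd$, be the subsheaf of functions which are locally $O(|f|^N)$ for some, resp.\ every, $N\in\ZZ$. Let $\cA_f^{>\md}$, $\cA_f^{>\rd}$ and $\cA_f^{\md/\rd}$ be the quotients $\cA_f^*/\cA_f^\md$, $\cA_f^*/\cA_f^\rd$ and $\cA_f^\md/\cA_f^\rd$. For each of these six symbols $\star$, put
\[
\psi^\star\cM=\DR\bigl(\cA_f^\star\otimes^L_{\cO_X}\cM\bigr)\big|_{X_0\times S^1}[n-1].
\]
Here $\DR$ is the unshifted de Rham functor, and sheaf-theoretic inverse images are understood. These are the complexes of \cite{Sab26}. The tensor product is not derived there, which makes no difference (Appendix~\ref{app}), and $\psi^*\cM$ is introduced in the equivalent topological form of Section~\ref{sec:end}.

\subsubsection*{The main theorem}
A complex $G$ on $X_0\times S^1$ satisfies the \emph{$X_0$-support condition} if, for each $j$, the sheaf $\cH^jG$ is supported above a closed complex analytic subset of $X_0$ of dimension $\leq-j$.

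\begin{theorem}[Sabbah]\label{th:main}
For any holonomic $\cD_X$-module $\cM$, each of
\[
\psi^*\cM,\quad\psi^{>\md}\cM,\quad\psi^{>\rd}\cM,\quad\psi^\md\cM[1],\quad\psi^\rd\cM[1],\quad\psi^{\md/\rd}\cM[1]
\]
is $\RR$-constructible and satisfies the $X_0$-support condition.
\end{theorem}

\subsubsection*{Earlier proofs}
The proof in \cite{Sab26} reduces to a good meromorphic flat bundle through the resolution of turning points of Kedlaya and Mochizuki \cite{Ked11,Moc11}. It then applies the Hukuhara--Turrittin theorem in several variables and Majima's theorems \cite{Maj84}, and returns to $X$ by the pushforward theorems of \cite{Moc14}. The support condition requires a relative version of the same steps. Hepler and Hohl \cite{HH25} obtain constructibility from the enhanced Riemann--Hilbert correspondence \cite{DK16}, and Morando \cite{Mor13} treats tempered solutions. Both also depend on the resolution of turning points.

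\subsubsection*{The method}
None of these results is used below. The logarithmic characteristic variety bounds the micro-support of $\psi^\md\cM$ and $\psi^\rd\cM$ by a set whose real dimension exceeds the Lagrangian dimension by one. By involutivity, it suffices to gain this one dimension. Hence \emph{only generic points of the characteristic variety matter}, and turning points never have to be examined. At a generic point, the pigeonhole principle gives an equation with nondegenerate Newton polygon. A Neumann series inverts this equation microlocally for all but finitely many values of $\arg f$. Finiteness of the stalks then comes from Montel's theorem, and the support condition from a Mayer--Vietoris argument.

The overall scheme is that of Kashiwara's constructibility theorem \cite{Kas75}, as presented in \cite[\S11.3]{KS90}. Logarithmic characteristic varieties are studied in \cite{Gin86,Xia15}, and Xiao proves the algebraic counterpart of Section~\ref{sec:lattices}. The weights $d_\kappa$ are those of Ramis and Laurent (cf.\ \cite{Lau87}). Lemma~\ref{lem:ore} adapts the usual proof of the Ore condition in algebraic microlocalization. Proposition~\ref{prop:inverse} combines Hukuhara's choice of integration paths with Nagumo's norm \cite{Nag42}. The $b$-function plays the same role as in the comparison theorem for nearby cycles \cite{MS89}.

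\subsubsection*{Organization of the paper}
Section~\ref{sec:sheaves} replaces $f$ by a coordinate. Section~\ref{sec:log} constructs the equations, and Section~\ref{sec:SS} bounds the micro-support. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. The appendix serves only to match our definition with that of \cite{Sab26}.

\section{Functions with growth conditions}\label{sec:sheaves}
Let $t$ be the coordinate on $\CC$. Write $z=\log t$ and $\theta=\im z$, and let $\wt\CC=S^1\times[0,\infty)$. We define sheaves $\cA^\star$ on $X\times\wt\CC$ as above, with $t$ in place of $f$. Until Section~\ref{sec:end} we fix $\star\in\{\md,\rd\}$ and write $\cA=\cA^\star$.

\subsection{The Dolbeault lemma}
In a chart of $X$, a \emph{box} is a product of $n$ compact subsets of $\CC$ and of a sector $\{|t|\leq r,\ |\theta-\theta_0|\leq\delta\}\subset\wt\CC$, where $r\geq0$ and $\delta<\pi$.

\begin{lemma}\label{lem:dolb}
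Consider smooth $(0,k)$-forms on $\{t\neq0\}$ all of whose derivatives have growth $\star$. If $k>0$, a $\bar\partial$-closed form of this kind near a box $K$ has a primitive of this kind near $K$. In particular, $H^k(K,\cA)=0$ for $k>0$.
\end{lemma}

\begin{proof}
The Dolbeault--Grothendieck induction only needs, in each variable, a right inverse to $\bar\partial$ near the given compact set which preserves growth and commutes with differentiation in the other variables. In $x_i$, cut off and convolve with $1/(\pi x_i)$. In $z$, the sector is a horizontal half-strip; cut off and convolve with $e^{-z^2}/(\pi z)$. On horizontal strips this kernel decreases faster than any exponential, so it preserves each bound $O(|e^{Nz}|)$. The forms therefore give a soft resolution of $\cA$ whose sections over $K$ are exact in positive degrees.
\end{proof}

\subsection{Reduction to the case of a projection}
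We embed $\wt X(f)$ in $X\times\wt\CC$ by the graph of $f$.

\begin{lemma}\label{lem:graph}
The sequence $0\to\cA\xrightarrow{t-f}\cA\to\cA_f^\star\to0$ is exact.
\end{lemma}

\begin{proof}
Only points of $X_0\times S^1$ need attention. Fix a small $\delta>0$. One of the circles with center $t$ and radius $\delta|t|$ or $\delta|t|/2$ stays at distance $\geq\delta|t|/4$ from $f(x)$. For holomorphic $g$, the maximum principle gives
\begin{equation}\label{eq:max}
|g(x,t)|\leq\frac4{\delta|t|}\sup_{|t'-t|\leq\delta|t|}|(t'-f(x))\,g(x,t')|.
\end{equation}
This proves exactness in the middle.

Let now $g$ be a germ of $\cA_f^\star$. Choose $\chi\in C_c^\infty(\CC)$ with small support, equal to $1$ near $1$, and put $g_1=\chi(f(x)/t)g(x)$. By Cauchy's estimates on balls of radius proportional to $|f(x)|$, all derivatives of $g_1$ have growth $\star$. On the support of $\bar\partial g_1$, the ratio $|t-f|/|t|$ is bounded below. Lemma~\ref{lem:dolb} thus solves $\bar\partial v=\bar\partial g_1/(t-f)$ with growth $\star$, and $g_1-(t-f)v$ is a germ of $\cA$ lifting $g$.
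\end{proof}

Let $\cN$ be obtained from $\cM$ by pushing forward to $X\times\CC$ along the graph, dualizing, and inverting $t$. It is holonomic \cite{Kas78}. Set
\[
F=\RHom_{\cD_{X\times\CC}}(\cN,\cA)\big|_{X\times S^1}.
\]
Lemma~\ref{lem:graph} identifies $\cA_f^\star$ with the derived $\cD$-module pullback of $\cA$ to the graph. Since $t$ is invertible on $\cA$, the projection formula yields
\begin{equation}\label{eq:F}
\psi^\star\cM[1]\simeq F[n+1].
\end{equation}

\section{The logarithmic characteristic variety}\label{sec:log}

\subsection{Lattices}\label{sec:lattices}
Let $\cR\subset\cD=\cD_{X\times\CC}$ be the coherent ring generated by $\cO$ and the commuting vector fields $\partial=(\partial_{x_1},\dots,\partial_{x_n},t\partial_t)$. For the order filtration, $\gr\cR=\cO[\zeta]$ with $\zeta=(\xi,\sigma)$, where $\sigma$ is the symbol of $t\partial_t$. Locally we fix finitely many generators of $\cN$, and call the coherent $\cR$-module $\cL$ which they generate a \emph{lattice}. Then $\cL[1/t]=\cN$, so $F=\RHom_\cR(\cL,\cA)|_{X\times S^1}$. In algebraic arguments we work with germs at a point of $X\times\{0\}$.

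Conjugation by $t$ is an automorphism of $\cR$ which fixes symbols. Hence, for a submodule $\cL'\subset\cL$, multiplication by $t$ carries a good filtration of $\cL'$ to one of $t\cL'$ with isomorphic graded module. This has two consequences.

First, the characteristic variety $\Ch\cL$ does not depend on the lattice, since any lattice contains $t^k$ times any other for large $k$. Let $\Gamma\subset T^*X\times\CC$ be the union of $\Ch\cL\cap\{t=0\}$ and of the zero section. It is a globally defined conic analytic set.

Second, let $\fp\subset\gr\cR$ be a minimal prime of $\gr\cL$. The length $\ell_\fp$ of the graded module localized at $\fp$ is finite and additive on subquotients of $\cL$. Therefore
\begin{equation}\label{eq:length}
\ell_\fp(\cL'/t^k\cL')=0\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:dim}
We have $\dim\Ch\cL\leq n+1$.
\end{lemma}

\begin{proof}
The codimension of the characteristic variety of a finitely generated $\cR$-module is the least degree in which $\Ext_\cR(-,\cR)$ is nonzero \cite[App.~IV]{Bjo93}. Let $c$ be this number for $\cL\neq0$. By \eqref{eq:length}, $\Ext^c(\cL/t^k\cL,\cR)=0$. So $\Ext^c(\cL,\cR)$ injects into $\Ext^c(t^k\cL,\cR)=\Ext^c(\cL,t^{-k}\cR)$. Passing to the limit,
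\[
0\neq\Ext^c_\cR(\cL,\cD[1/t])=\Ext^c_\cD(\cN,\cD)\otimes_\cD\cD[1/t].
\]
As $\cN$ is holonomic, $c=n+1$.
\end{proof}

\subsection{Elliptic operators}
For $P=\sum a_{j\alpha}(x)t^j\partial^\alpha\in\cR$ and $\kappa>0$, set
\[
d_\kappa(P)=\max\{|\alpha|-\kappa j:a_{j\alpha}\neq0\},\qquad P_\kappa=\sum_{|\alpha|-\kappa j=d_\kappa(P)}a_{j\alpha}(x)t^j\zeta^\alpha.
\]
The function $\kappa\mapsto d_\kappa(P)$ is piecewise affine with finitely many rational breaks; it encodes the Newton polygon of $P$. We have $(PQ)_\kappa=P_\kappa Q_\kappa$ and $d_\kappa([P,Q])\leq d_\kappa(P)+d_\kappa(Q)-1$.

\begin{definition}
An operator $P\notin t\cR$ is \emph{elliptic} at $(x,\zeta,\theta)$, where $\zeta\neq0$, if $P_\kappa(x,re^{i\theta},\zeta)\neq0$ for all $\kappa>0$ and $r>0$.
\end{definition}

For instance, $t^2\partial_t+1$ kills $e^{1/t}$. For imaginary $\sigma\neq0$, it fails to be elliptic only in the Stokes directions $\theta=\pm\pi/2$.

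\begin{lemma}\label{lem:ore}
Fix $(x,\zeta,\theta)$. In a finite direct sum of modules $\cR/\cR P$ with $P$ elliptic, every element is killed by an elliptic operator.
\end{lemma}

\begin{proof}
Products of elliptic operators are elliptic, so we need only treat the class of some $Q$ in $\cR/\cR P$. Multiplying $P$ on the left by some $\partial_i^2$, we may assume that $d_\kappa(P)\geq2$ for all $\kappa$. Put
\[
R_k=\{A\in\cR:d_\kappa(A)\leq k(d_\kappa(P)-1)\text{ for all }\kappa\}.
\]
Filter the ring $\bigoplus_{k\geq0}R_kT^k$ by the order. Its graded ring is spanned over $\cO$ by the monomials $t^j\zeta^\alpha T^k$ with exponents in a rational polyhedral cone, so it is Noetherian by Gordan's lemma. Hence $\bigoplus R_kT^k$ is left Noetherian.

The commutators $Q_k=(\operatorname{ad}P)^kQ$ lie in $R_{k+\ord Q}$. For some $k$ we thus have $Q_k=\sum_{i<k}C_iQ_i$ with $C_i\in R_{k-i}$. Since $Q_i\equiv P^iQ$ modulo $\cR P$, the operator $P^k-\sum C_iP^i$ kills the class of $Q$. Its $\kappa$-principal part is $P_\kappa^k$ for each $\kappa$, so it is elliptic.
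\end{proof}

\subsection{Generic ellipticity}

\begin{lemma}\label{lem:polygon}
Let $u\in\cL$, and let $\fp\ni t$ be the prime of an $(n+1)$-dimensional component of $\Gamma$. There is $P\notin t\cR$ such that $Pu=0$ and, for all but finitely many $\kappa$, $P_\kappa$ has the form $t^jq(x,\zeta)$ with $q\notin\fp$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dim}, $\fp$ is a minimal prime of $\gr\cL$. Put $\ell=\ell_\fp(\cR u)$ and $D=\ell!$. Say that $P$ is \emph{adapted} to an interval $J$ if $Pu=0$ and $P_\kappa$ equals one fixed $t^jq(x,\zeta)$, with $q\notin\fp$, for all $\kappa\in J$.

By \eqref{eq:length}, some operator with symbol outside $\fp$ sends $u$ into $t\cR u$. This gives an operator $P^{(r)}$ adapted to $J_r=(r/D,\infty)$, with $j=0$, for a large integer $r$.

For $0\leq i<r$, pick $\kappa$ in $J_i=(i/D,(i+1)/D)$. Filter $\cR u$ by
\[
G_c=\Bigl\{\sum_{j=0}^\ell Q_jt^ju:\ \ord Q_j-\kappa j\leq c\Bigr\}\qquad(c\in\RR).
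\]
The numbers $0,\kappa,\dots,\ell\kappa$ are distinct modulo $\ZZ$. So $\bigoplus_cG_c/G_{<c}$ is a direct sum of $\ell+1$ cyclic $\gr\cR$-modules, generated by the classes of the $t^ju$. Its length at $\fp$ is $\ell$, because $G$ refines the good filtration $(G_c)_{c\in\ZZ}$. One summand therefore vanishes at $\fp$. This means that there is a relation
\[
Qt^ku=\sum_{j=0}^\ell Q_jt^ju,\qquad\ord Q_j-\kappa j<\ord Q-\kappa k,
\]
in which the symbol of $Q$ is not in $\fp$. The inequalities can only change at points of $D^{-1}\ZZ$, so the relation is an operator $P^{(i)}$ adapted to $J_i$.

It remains to add up these operators. Let $\varphi(\kappa)=1+\sum_{i=1}^r\max(0,i-D\kappa)$, and let $\varphi_i$ be the affine function equal to $\varphi$ on $J_i$. Then $\varphi-\varphi_i\geq\dist(\cdot,J_i)$. Choose $\nu$ with $\zeta_\nu\notin\fp$. For a large integer $N$, multiply each $P^{(i)}$ on the left by a monomial in $t$ and $\partial_\nu$, so that $d_\kappa(P^{(i)})=N\varphi_i(\kappa)$ on $J_i$. With a constant $C$ independent of $N$, we then have
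\[
d_\kappa(P^{(i)})\leq N\varphi_i(\kappa)+C\dist(\kappa,J_i)\leq N\varphi(\kappa)-(N-C)\dist(\kappa,J_i).
\]
If $N>C$, the $i$th term of $P=\sum P^{(i)}$ strictly dominates the others on $J_i$. Hence $P$ is adapted to every $J_i$, with $j=0$ on $J_r$.
\end{proof}

\begin{proposition}\label{prop:generic}
Locally on $X$, there are a conic analytic set $\Gamma'\subset\Gamma$ of dimension $\leq n$ and a subanalytic set $\St\subset\Gamma\times S^1$, with finite fibers over $\Gamma$, having the following property. At each $(x,\zeta,\theta)\notin(\Gamma'\times S^1)\cup\St$, every chosen generator of $\cL$ is killed by an elliptic operator.
\end{proposition}

\begin{proof}
If $(x,\zeta)\notin\Gamma$, each generator is killed by an operator whose usual symbol is nonzero at $(x,\zeta)$, $t=0$. Such an operator is elliptic for all $\theta$.

Apply Lemma~\ref{lem:polygon} to each generator and each $(n+1)$-dimensional component of $\Gamma$. Let $\Gamma'$ consist of the zero section, the smaller components of $\Gamma$, and the zeros of the finitely many $q$'s on their respective components. At a point $(x,\zeta)\notin\Gamma'$ of such a component, $P_\kappa(x,t,\zeta)$ is a nonzero monomial in $t$, except at the breaks of $d_\kappa(P)$. At a break it is a nonzero polynomial in $t$, since one of the $q$'s is among its coefficients. Define $\St$ by requiring $\theta$ to be the argument of a nonzero root of one of these polynomials. This set is subanalytic, because the equations are polynomial in the eliminated variable $|t|$.
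\end{proof}

\section{The micro-support of the moderate and rapid-decay complexes}\label{sec:SS}
We identify $\zeta$ with the real covector $\re(\xi\,dx+\sigma\,dz)$. Then $T^*(X\times S^1)$ is the set of $(x,\zeta,\theta)$ with $\re\sigma=0$.

\subsection{The case of one operator}
In order to freeze coefficients, we write $t=he^z$, where $z$ now stays bounded and $h$ tends to $0$. On the space $X\times\CC$ of the variables $w=(x,z)$, let $\cB$ be the sheaf of germs of holomorphic functions $g(w,h)$, defined for $h$ in an arbitrarily small sector around $\RR_{>0}$, with growth $\star$ in $h$. The ring $\cR$ acts on $\cB$ through $t=he^z$ and $t\partial_t=\partial_z$. Let $\pi(x,z)=(x,\im z)\in X\times S^1$. There is an exact sequence of $\cR$-modules
\begin{equation}\label{eq:AB}
0\longrightarrow\pi^{-1}\cA\longrightarrow\cB\xrightarrow{\ \partial_z-h\partial_h\ }\cB\longrightarrow0,
\end{equation}
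because $\partial_z-h\partial_h$ becomes $\partial_z$ in the coordinates $(x,z,t)$.

\begin{proposition}\label{prop:inverse}
If $P$ is elliptic at $(x_0,\zeta_0,\theta_0)$, then the covector $\zeta_0$ at $w_0=(x_0,i\theta_0)$ is not in the micro-support of the complex $\cB\xrightarrow{P}\cB$.
\end{proposition}

\begin{proof}
\emph{The frozen operator.} Choose affine coordinates $w=(w_1,w')$ centered at $w_0$, with $\zeta_0=dw_1$. Write $P=\sum a_\alpha(w,h)\partial^\alpha$ and
\[
p(h,s)=\sum_la_{(l,0)}(0,h)s^l=a(h)\prod_{j=1}^m(s-\lambda_j(h)).
\]
The $\lambda_j$ are Puiseux series, which we number by increasing pole order. Ellipticity implies that $P$ and $p$ have the same Newton polygon. Thus $m=\ord P$ and, near $w=0$,
\begin{equation}\label{eq:coeff}
|a_\alpha(w,h)|\leq C|a(h)|\prod_{j>|\alpha|}(1+|\lambda_j(h)|).
\end{equation}
An unbounded root satisfies $\lambda_j\sim ch^{-1/\kappa}$, with $c\neq0$ and $P_\kappa(x_0,e^{i\theta_0},c\zeta_0)=0$. If $c$ were positive, quasi-homogeneity would give $P_\kappa(x_0,c^\kappa e^{i\theta_0},\zeta_0)=0$, contrary to ellipticity. So there is $e_j\in\CC$ of modulus one such that
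\[
\re e_j>0,\qquad\re(e_j\lambda_j)\leq-|\lambda_j|/C
\]
for $h$ in a small sector. For bounded roots, and for $\lambda_0:=0$, put $e_j=1$.

\emph{The test spaces.} Fix $c_0>0$ with $|\im e_j|\leq c_0\re e_j$ for all $j$. Using the maximum norm, set, for $\mu\geq1$ and $|y|<\varepsilon/2$,
\begin{gather*}
\gamma=\{v:|\im v_1|\leq-c_0\re v_1,\ |v'|\leq-\mu\re v_1\},\\
K=(y+\gamma)\cap\{\re w_1\geq-\varepsilon\},\qquad L=K\cap\{\re w_1=-\varepsilon\}.
\end{gather*}
By \cite[Prop.~5.1.1]{KS90}, $\zeta_0\notin\MS(G)$ as soon as, for some $\mu$ and $\varepsilon$, the map $R\Gamma(K,G)\to R\Gamma(L,G)$ is an isomorphism for all such $y$. We must therefore show that $P$ is bijective on $H_c^*(K\smallsetminus L,\cB)$.

Define $\cC$ like $\cB$, but with functions that are only smooth in $w_1$, all derivatives having growth $\star$. The Cauchy transform shows that $\bar\partial_1:\cC\to\cC$ is a resolution of $\cB$. The map $w_1$ is proper from $K\smallsetminus L$ onto its image. Its fibers are closed polydiscs, on which $\cC$ is acyclic by the proof of Lemma~\ref{lem:dolb}. The direct image of $\cC$ is a module over smooth functions, hence soft. So our cohomology is that of $\bar\partial_1$ on the space $V$ of sections of $\cC$ near $K$ which vanish near $L$. It reduces to $H=V/\bar\partial_1V$.

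\emph{The parametrix.} Let $\Omega_\eta$ be the interior of $y+(\eta,0)+\gamma$. After extension by zero, each $g\in V$ is defined on $\Omega_\eta$ and vanishes for $\re w_1\leq-\varepsilon+\eta$, provided $\eta>0$ is small. For $0\leq j\leq m$, put
\[
G_jg(w,h)=e_j\int_0^\infty e^{se_j\lambda_j(h)}g(w_1-se_j,w',h)\,ds.
\]
These operators preserve $V$ and commute with derivatives in $w$. Integration by parts gives $(\partial_1-\lambda_j+\bar e_je_j^{-1}\bar\partial_1)G_j=1$. Hence $G_j$ is the inverse of $\partial_1-\lambda_j$ on $H$, and
\[
T_l=\prod_{1\leq j\leq l}(1+\lambda_jG_j)\prod_{j>l}G_j
\]
acts on $H$ as $\partial_1^lT_0$. It follows that $a^{-1}PT_0$ acts on $H$ as $1+E$, where
\[
E=\sum_l\frac{a_{(l,0)}(w,h)-a_{(l,0)}(0,h)}{a(h)}\,T_l+\sum_{\alpha'\neq0}\frac{a_\alpha(w,h)}{a(h)}\,(\partial'G_0)^{\alpha'}T_{|\alpha|}.
\]
Since $E$ commutes with $\bar\partial_1$, it suffices to invert $1+E$ on $V$.

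\emph{The estimate.} For fixed $h$ we use the norm
\[
\|g\|=\sup_{\Omega_\eta}\rho|g|,\qquad\rho(w)=\mu(\re y_1+\eta-\re w_1)-|w'-y'|.
\]
The weight $\rho$ increases along the rays of integration. Hence $\|G_j\|\leq C/(1+|\lambda_j|)$, with $C$ independent of $h$, $y$, $\eta$, $\mu$ and $\varepsilon\leq1$. For $i>1$, Cauchy's estimate on a disc of radius $\rho/2$ gives $|\partial_ig|\leq4\|g\|/\rho^2$. Therefore
\[
|\partial_iG_0g|\leq\int_0^\infty\frac{4\|g\|\,ds}{(\rho+\mu s)^2}=\frac{4\|g\|}{\mu\rho},
\]
that is, $\|\partial_iG_0\|\leq4/\mu$. Since $|w|\leq C\mu\varepsilon$ on the supports involved, \eqref{eq:coeff} now yields
\[
\|E\|\leq C(\mu\varepsilon+1/\mu).
\]
Take $\mu$ large, then $\varepsilon$ small, so that $\|E\|\leq1/2$.

Commuting $E$ with $\partial_1$ only differentiates its coefficients, so all iterated commutators are bounded uniformly in $h$. A derivative of order $r$ of $E^kg$ in $w_1,\bar w_1$ thus has norm at most $C_r(k+1)^r2^{-k}$ times the largest norm of such a derivative of $g$ of order $\leq r$. Consequently $\sum(-E)^kg$ converges to an element of $V$, and $1+E$ is bijective.
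\end{proof}

\subsection{The case of a holonomic module}

\begin{proposition}\label{prop:bound}
Locally on $X$, we have $\MS(F)\subset(\Gamma'\times S^1)\cup\St$.
\end{proposition}

\begin{proof}
Take a covector outside this set, and put $G=\RHom_\cR(\cL,\cB)$. By \eqref{eq:AB}, $\MS(\pi^{-1}F)\subset\MS(G)$. As $\pi$ is a submersion, it is enough to see that our covector is not in $\MS(G)$.

By Proposition~\ref{prop:generic} and Lemma~\ref{lem:ore}, the germ $\cL$ has a left resolution whose terms $\cE_i$ are finite sums of modules $\cR/\cR P$ with $P$ elliptic. For any $k$, the complex $G$ is then locally an iterated extension of the $\RHom_\cR(\cE_i,\cB)[-i]$, $i<k$, and of a complex in degrees $\geq k$. By Proposition~\ref{prop:inverse}, the groups $\cH^i_{\{\phi\geq0\}}(G)_w$ vanish for $i<k$ whenever $\phi(w)=0$ and $d\phi(w)$ is close enough to our covector. Choose $k$ so large that they always vanish for $i\geq k$; this is possible because $G$ is bounded.
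\end{proof}

\subsection{Involutivity}
We use the involutivity theorem in the following form \cite[Prop.~6.5.2 and Th.~6.5.4]{KS90}: if a smooth real function on an open subset of the cotangent bundle vanishes on $\MS(F)$, then its Hamiltonian flow preserves $\MS(F)$.

\begin{lemma}\label{lem:inv}
Let $\Omega\subset T^*(X\times S^1)$ be open. Assume that $S=\MS(F)\cap\Omega$ lies in a closed subset of $\Omega$ stratified by connected manifolds of dimension $\leq2n+1$. Then $S$ is a union of closures of Lagrangian strata.
\end{lemma}

\begin{proof}
Let $T$ be a stratum which meets $S$ and is not in the boundary of another such stratum. Near $T$ we have $S\subset T$. Local equations of $T$ provide at least $2n+1$ independent Hamiltonian vector fields, whose flows keep the points of $S\cap T$ in $S\cap T$. So $T$ is Lagrangian at these points, and $S\cap T$ is open in $T$. It is also closed, whence $T\subset S$. The closures of these strata $T$ cover $S$.
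\end{proof}

\begin{proposition}\label{prop:weak}
The complex $F$ is weakly $\RR$-constructible. Moreover, there is a closed conic complex analytic set $\Lambda\subset T^*X$ of dimension $n$, containing the zero section, such that $\MS(F)\cap\{\sigma=0\}\subset\Lambda\times S^1$.
\end{proposition}

\begin{proof}
Let $\Gamma_1$ be the union of the components of $\Gamma$ on which $\sigma\not\equiv0$. They are conic, so $\sigma$ is not constant on them. Hence $\Gamma_1\cap\{\sigma=0\}$ has complex dimension $\leq n$, and $\Gamma_1\cap\{\re\sigma=0\}$ has real dimension $\leq2n+1$.

On the complement $\Omega$ of $\Gamma_1\times S^1$, the function $\im\sigma$ vanishes on $\MS(F)$. Its flow rotates $\theta$. Since $\St$ has finite fibers, Proposition~\ref{prop:bound} gives, locally on $X$,
\begin{equation}\label{eq:Omega}
\MS(F)\cap\Omega\subset(\Gamma'\cap\{\sigma=0\})\times S^1.
\end{equation}
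Thus $\MS(F)$ lies in the union of $\Gamma'\times S^1$ and of the part of $\St$ above $\Gamma_1\cap\{\re\sigma=0\}$. This is a subanalytic set of dimension $\leq2n+1$. By Lemma~\ref{lem:inv}, $\MS(F)$ is subanalytic and Lagrangian, which is equivalent to weak $\RR$-constructibility \cite[Th.~8.4.2]{KS90}.

Apply Lemma~\ref{lem:inv} to \eqref{eq:Omega} as well, using a complex stratification of the first factor. The closure of $\MS(F)\cap\Omega$ is then $\Lambda'\times S^1$, where $\Lambda'$ is locally a union of $n$-dimensional components of $\Gamma'\cap\{\sigma=0\}$. So $\Lambda'$ is conic and analytic, and it is defined globally. We take for $\Lambda$ the union of $\Lambda'$, $\Gamma_1\cap\{\sigma=0\}$ and the zero section.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Finiteness}

\begin{proposition}\label{prop:finite}
The stalks of $\cH^kF$ are finite-dimensional. Hence $F$ is $\RR$-constructible.
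\end{proposition}

\begin{proof}
Let $H$ be the stalk at $\wt x=(x_0,\theta_0)$. Choose a finite free resolution $\cE_\bullet$ of $\cL$ near $x_0$, and write $\mathsf C(-)=\operatorname{Hom}_\cR(\cE_\bullet,-)$. Let $\cA_N$ be the $\cR$-module of holomorphic functions which are locally $O(|t|^N)$. Below, $U$ denotes a small open neighborhood of $\wt x$ in $X\times\wt\CC$, the product of a polydisc and a sector.

We first fix the growth order. The operator $t\partial_t-\alpha$ is onto on $\cA_N(U)$ if $\re\alpha\neq N$: use $t^\alpha\int t^{-\alpha-1}g\,dt$, integrating from $0$ if $\re\alpha<N$ and from an interior point otherwise. Its kernel is zero in the first case, and consists of the functions $c(x)t^\alpha$ in the second. So it is bijective on $\cA_N(U)/\cA_{N+1}(U)$ if $\re\alpha\notin[N,N+1]$.

As $\cN$ is holonomic, there is a polynomial $b\neq0$ with $b(t\partial_t)\cL\subset t\cL$ (existence of the $b$-function, \cite{Kas78,MS89}). The element $b(t\partial_t)$ is central in $\cR/t\cR$. It is therefore null-homotopic on $\cE_\bullet/t\cE_\bullet$, which is a free resolution of $\cL/t\cL$. Consequently,
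\begin{equation}\label{eq:stable}
\mathsf C(\cA_{N+1}(U))\to\mathsf C(\cA_N(U))\quad\text{is a quasi-isomorphism for }|N|\gg0,
\end{equation}
uniformly in $U$. If $\star=\md$, it follows that $H=H^k\mathsf C(\cA_{N,\wt x})$ for $N\ll0$.

If $\star=\rd$, the same holds for $N\gg0$. Indeed, any $g\in\cA_{N+1}(U)$ is the limit in the Fr\'echet space $\cA_N(U)$ of the rapidly decaying functions $g\exp(-ce^{i\theta_0}/t)$, as $c\to0^+$. The Mittag-Leffler theorem gives $\varprojlim^1\cA_N(U)=0$, while $\varprojlim\cA_N(U)=\cA^\rd(U)$. By \eqref{eq:stable}, $\mathsf C(\cA^\rd(U))\to\mathsf C(\cA_N(U))$ is a quasi-isomorphism. In either case, fix such an $N$.

The complex $\RHom_\cD(\cN,\cA)$ is weakly $\RR$-constructible on all of $X\times\wt\CC$. On the boundary this is Proposition~\ref{prop:weak}. In the interior it agrees with the pullback of $\RHom_\cD(\cN,\cO)$, which is constructible \cite{Kas75}. So its cohomology on a small box neighborhood of $\wt x$ maps onto $H$. By Lemma~\ref{lem:dolb} and \eqref{eq:stable}, there is one $U$ such that all classes in $H$ come from cocycles of $\mathsf C(\cA_{N+1}(U))$.

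Choose a basis $U\Supset U_1\Supset U_2\Supset\cdots$ of such neighborhoods. Let $Z_1$ be the Banach space of $k$-cocycles bounded by a multiple of $|t|^{N+1}$ on $U_1$. Define $Z_2$ likewise with $|t|^N$ and $U_2$. The restriction $Z_1\to Z_2$ is compact by Montel's theorem, and $Z_1\to H$ is onto. For $j\geq2$, let $Y_j$ be the Banach space of triples $(z_2,z_1,e)$, where $z_i\in Z_i$, the cochain $e$ is bounded by a multiple of $|t|^N$ on $U_j$, and $z_2=z_1+de$ there. The images of the projections $Y_j\to Z_2$ cover $Z_2$, so one of these projections is onto by the theorems of Baire and Banach. Its compact perturbation $(z_2,z_1,e)\mapsto z_2-z_1$ has an image of finite codimension. This image maps to zero in $H$, so $\dim H<\infty$.
\end{proof}

\subsection{The support condition}

\begin{proposition}\label{prop:support}
Let $\Lambda_x=\Lambda\cap T_x^*X$. Then $(\cH^kF)_{(x,\theta)}=0$ for $k>1+\dim\Lambda_x$.
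\end{proposition}

\begin{proof}
Locally, $\cN$ has a finite free resolution of length $n+1$ \cite[\S11.2]{KS90}, so $\cH^kF=0$ for $k>n+1$. Put $d=n-\dim\Lambda_x$, which we may assume positive. Choose coordinates centered at $x$ such that the span of $dx_1,\dots,dx_d$ meets $\Lambda_x$ only at $0$. Let $i$ be the inclusion of $Y=\{x_1=\dots=x_d=0\}\times S^1$. By Proposition~\ref{prop:weak}, $i$ is non-characteristic for $F$ near $x$. Hence $i^{-1}F\simeq i^!F[2d]$ \cite[Prop.~5.4.13]{KS90}.

Let $K\subset X\times S^1$ be a small neighborhood of $(x,\theta)$, the product of a closed polydisc and a closed arc. The set $K_\delta=K\cap\{\max_{j\leq d}|x_j|\geq\delta\}$ is a union of $d$ boxes, whose intersections are boxes. By Lemma~\ref{lem:dolb} and Mayer--Vietoris, $H^k(K_\delta,\cA)=0$ for $k\geq d$. Hence $H^k(K_\delta,F)=0$ for $k\geq n+1+d$.

The direct image of $F|_K$ by $\phi=\sum_{j\leq d}|x_j|^2$ is weakly $\RR$-constructible on $\RR$. So $F$ has the same cohomology on $K\smallsetminus Y$ as on $K\cap\{\phi\geq\eta\}$, for small $\eta>0$. This restriction factors through $K_\delta$ for small $\delta$. Thus $H^k(K\smallsetminus Y,F)=0$ for $k\geq n+1+d$. Shrinking $K$, we find that the stalk of $i^!F$ lies in degrees $\leq n+1+d$. That of $F$ therefore lies in degrees $\leq n+1-d$.
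\end{proof}

\subsection{End of the proof}\label{sec:end}
Since $\Lambda$ is conic of dimension $n$, the set $\{x:\dim\Lambda_x\geq k-1\}$ is closed analytic of dimension $\leq n+1-k$. In view of \eqref{eq:F}, Propositions~\ref{prop:finite} and~\ref{prop:support} prove the theorem for $\psi^\md\cM[1]$ and $\psi^\rd\cM[1]$.

Each boundary point of $\wt X(f)$ has a basis of neighborhoods meeting $X^*$ in the Stein sets $B\cap f^{-1}(\Sigma)$, where $B$ is a ball and $\Sigma$ a sector. Hence $\cA_f^*=R\wt\jmath_*\cO_{X^*}$. A local free resolution of $\cM$ then shows that $\psi^*\cM$ is the restriction to the boundary of $R\wt\jmath_*(G|_{X^*})[-1]$, where $G=\DR\cM[n]$ is perverse \cite{Kas75}. In particular, $\psi^*\cM$ is $\RR$-constructible. By the Milnor--L\^e fibration theorem \cite{Le77}, the cohomology of $G$ on $B\cap f^{-1}(\Sigma)$ is its cohomology on the Milnor fiber, when $B$ is small and $\Sigma$ much smaller. So the stalk of $\psi^*\cM$ at $(x,\theta)$ is that of the usual nearby cycle complex $\psi_fG[-1]$ at $x$. The latter is perverse \cite[Cor.~10.3.13]{KS90}, which gives the $X_0$-support condition for $\psi^*\cM$.

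Both properties in the theorem are preserved by extensions and by the shift $[1]$. The three remaining cases follow from the distinguished triangles
\begin{gather*}
\psi^*\cM\to\psi^{>\star}\cM\to\psi^\star\cM[1]\xrightarrow{+1}\qquad(\star=\md,\rd),\\
\psi^\md\cM[1]\to\psi^{\md/\rd}\cM[1]\to\psi^\rd\cM[2]\xrightarrow{+1}.
\end{gather*}
This proves Theorem~\ref{th:main}.\qed

\appendix
\section{Flatness}\label{app}
The next statement is due to Mochizuki \cite{Moc14} for $\md$ and $\rd$, and is extended to the other symbols in \cite{Sab26}. We include an independent proof.

\begin{lemma}
The six sheaves $\cA_f^\star$ are flat over $\cO_X$.
\end{lemma}

\begin{proof}
We work with germs at a point of $X_0\times S^1$. Lemma~\ref{lem:graph} holds for $\star=*$ by Cartan's Theorem~B, and then for the three quotients by the snake lemma. Every finitely generated $\cO_X$-module is an iterated extension of modules $\cO_Y$ with $Y$ reduced. So it suffices to show that $\cA^\star\otimes^L_{\cO_X}\cO_Y$ lies in degree $0$ and that $t-f$ is injective on it.

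Take a finite free resolution of $\cO_Y$. By \cite[\S7]{Dou66}, there are arbitrarily small compact polycylinder neighborhoods on which its continuous sections, holomorphic inside, form a split resolution of a Banach space. Such a splitting applies to holomorphic functions of $t$ with values in these spaces, and preserves growth in $t$. As the polycylinder shrinks, the cokernels form an inductive system equivalent to that of the Fr\'echet spaces of holomorphic functions on neighborhoods in $Y$. For $\star\in\{*,\md,\rd\}$, the complex $\cA^\star\otimes^L_{\cO_X}\cO_Y$ is therefore the space of germs of holomorphic functions with growth $\star$ on the product of $Y$ and a sector, placed in degree $0$. These three spaces are nested, so the other three symbols give their quotients. Multiplication by $t-f$ is clearly injective on the three spaces, and it is injective on the quotients by \eqref{eq:max}.
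\end{proof}

\begin{thebibliography}{Moc14}
\bibitem[Bj\"o93]{Bjo93} J.-E. Bj\"ork, \emph{Analytic $\cD$-modules and applications}, Kluwer, 1993.
\bibitem[DK16]{DK16} A. D'Agnolo \& M. Kashiwara, Riemann--Hilbert correspondence for holonomic D-modules, \emph{Publ. Math. IH\'ES} \textbf{123} (2016), 69--197.
\bibitem[Dou66]{Dou66} A. Douady, Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e, \emph{Ann. Inst. Fourier} \textbf{16} (1966), 1--95.
\bibitem[Gin86]{Gin86} V. Ginsburg, Characteristic varieties and vanishing cycles, \emph{Invent. Math.} \textbf{84} (1986), 327--402.
\bibitem[HH25]{HH25} B. Hepler \& A. Hohl, Moderate growth and rapid decay nearby cycles via enhanced ind-sheaves, \emph{Publ. RIMS} \textbf{61} (2025), 1--51.
\bibitem[Kas75]{Kas75} M. Kashiwara, On the maximally overdetermined system of linear differential equations I, \emph{Publ. RIMS} \textbf{10} (1975), 563--579.
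\bibitem[Kas78]{Kas78} M. Kashiwara, On the holonomic systems of linear differential equations II, \emph{Invent. Math.} \textbf{49} (1978), 121--135.
\bibitem[KS90]{KS90} M. Kashiwara \& P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[Ked11]{Ked11} K. Kedlaya, Good formal structures for flat meromorphic connections II: excellent schemes, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 183--229.
\bibitem[Lau87]{Lau87} Y. Laurent, Polyg\^one de Newton et $b$-fonctions pour les modules microdiff\'erentiels, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{20} (1987), 391--441.
\bibitem[L\^e77]{Le77} L\^e D. T., Some remarks on relative monodromy, in \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff \& Noordhoff, 1977, 397--403.
\bibitem[Maj84]{Maj84} H. Majima, \emph{Asymptotic analysis for integrable connections with irregular singular points}, Lect. Notes in Math. 1075, Springer, 1984.
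\bibitem[MS89]{MS89} Z. Mebkhout \& C. Sabbah, $\cD$-modules et cycles \'evanescents, in \emph{Le formalisme des six op\'erations de Grothendieck pour les $\cD$-modules coh\'erents}, Hermann, 1989, 201--239.
\bibitem[Moc11]{Moc11} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340, 2011.
\bibitem[Moc14]{Moc14} T. Mochizuki, \emph{Holonomic $\cD$-modules with Betti structure}, M\'em. Soc. Math. France 138--139, 2014.
\bibitem[Mor13]{Mor13} G. Morando, Constructibility of tempered solutions of holonomic $\cD$-modules, arXiv:1311.6621.
\bibitem[Nag42]{Nag42} M. Nagumo, \"Uber das Anfangswertproblem partieller Differentialgleichungen, \emph{Japan. J. Math.} \textbf{18} (1942), 41--47.
\bibitem[Sab26]{Sab26} C. Sabbah, Moderate and rapid-decay nearby cycles for holonomic $\cD$-modules, arXiv:2608.10782.
\bibitem[Xia15]{Xia15} L. Xiao, Cleanliness and log-characteristic cycles for vector bundles with flat connections, \emph{Math. Ann.} \textbf{362} (2015); arXiv:1104.1224.
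\end{thebibliography}
\end{document}
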